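\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=14cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{bei}[theo]{Example}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\Mink}{\mathbb{R}^{1,n}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Sc}{\Sigma^{\star}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Structure of the initial singularity of flat space-times in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the initial singularity of the flat globally hyperbolic space-times built on a closed hyperbolic $n$-manifold. For $n=2$ it is a real tree, and in general its completion is known to be $\operatorname{CAT}(0)$. We prove that it is always Gromov hyperbolic, and that its dimension is $n-k$, where $k\geq1$ is the order of vanishing of the spatial volume. Our main result is a finiteness theorem: a singularity of dimension at most $n-2$ is a Euclidean polyhedral complex with finitely many orbits of cells, and the space-time is then obtained by bending along a finite branched totally geodesic hypersurface. The bound $n-2$ is optimal for every $n\geq3$. We construct singularities containing round Euclidean balls rotated densely by their stabilizers, and we show that for $n$ odd, in particular in dimension $3+1$, polyhedral singularities need not be dense in the moduli space.

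\tableofcontents

\section{Introduction}

A flat space-time which expands from a big bang has no curvature to blow up, and yet its beginning has a rich geometry. In dimension $2+1$ this geometry is well understood. Mess \cite{Mes} showed that the future complete maximal globally hyperbolic flat space-times over a closed hyperbolic surface correspond to its measured geodesic laminations. Benedetti and Guadagnini \cite{BG} identified the initial singularity with the real tree dual to the lamination. The tree is simplicial when the lamination is a weighted multicurve, and this happens for a dense set of space-times.

In dimension $n+1$, Bonsante \cite{Bon} and Barbot \cite{Bar} classified these space-times by their holonomy. Those built on a closed hyperbolic manifold $\Hn/\Gamma$ are parametrized by $H^{1}(\Gamma,\Mink)$. Bonsante attached to each of them a metric space $\Sigma$, the initial singularity, and a dual decomposition of $\Hn$ into convex hulls of ideal points, the geodesic stratification. When the stratification is locally finite, he recovered the full duality of the $2+1$ theory.

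Belraouti then showed that $\Sigma$ is intrinsic. It is the limit of the levels of every quasi-concave Cauchy time, in dimension $2+1$ \cite{Bel1} and in every dimension \cite{Bel2}. He also proved that its completion is $\operatorname{CAT}(0)$. This leaves the question of which kind of $\operatorname{CAT}(0)$ space takes the place of the real tree.

Most of what is known comes from examples. Bending along disjoint totally geodesic hypersurfaces, in the sense of Johnson and Millson \cite{JM}, gives simplicial trees. Andersson \cite{And} described the constant mean curvature ($CMC$) foliation in this case. Crossing hypersurfaces give singularities of higher dimension \cite{Bon}, and bending along branched hypersurfaces has been studied by Bart and Scannell \cite{BS} and by Monroe \cite{Mon}. On the other hand, Scannell \cite{Sca} found non-trivial cocycles on a closed hyperbolic $3$-manifold containing no closed totally geodesic surface.

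In this article we treat an arbitrary cocycle. Two properties of the tree persist in all dimensions: the singularity is Gromov hyperbolic, and its dimension is smaller than $n$. The dimension can be read from the rate at which the spatial volume collapses, a quantity which is also central in Lott's study of general vacuum singularities \cite{Lot}. Two further phenomena appear when $n\geq3$. If the volume collapses faster than linearly, the singularity is polyhedral and is described by finitely many data. This extends to stratifications the finiteness of totally geodesic laminations proved by Zeghib \cite{Zeg} and Shah \cite{Sha}. If the volume collapses linearly, the singularity can have faces with curved boundary, and these can persist under all small deformations.

\section{Backgrounds and statement of results}

\subsection{Dimension and hyperbolicity of metric spaces}

We refer to \cite{BH} for $\operatorname{CAT}(0)$ spaces and Euclidean polyhedral complexes. The \emph{dimension} $\dim X$ of a complete $\operatorname{CAT}(0)$ space is the supremum of the topological dimensions of its compact subsets. This is Kleiner's geometric dimension \cite[Theorem~A]{Kle}. An ultralimit of $\operatorname{CAT}(0)$ spaces of dimension at most $j$ has dimension at most $j$ \cite[Lemma~11.1]{Lyt}.

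We understand $\delta$-hyperbolicity in the sense of Gromov's four-point inequality, which passes to limits and to completions. We will use Bowditch's criterion.

\begin{prop}[{\cite[Proposition~3.1]{Bow}}]\label{bowditch}
Let $\mathcal{G}$ be a connected graph and let $h\geq0$. Suppose that any two vertices $m,m'$ lie in a given connected subgraph $\mathcal{L}(m,m')$, and that:
\begin{itemize}
\item[1)] $\mathcal{L}(m,m')$ lies in the $h$-neighborhood of $\mathcal{L}(m,m'')\cup\mathcal{L}(m'',m')$ for all $m,m',m''$;
\item[2)] $\mathcal{L}(m,m')$ has diameter at most $h$ in $\mathcal{G}$ when $m$ and $m'$ are equal or adjacent.
\end{itemize}
Then $\mathcal{G}$ is $\delta$-hyperbolic, with $\delta$ depending only on $h$.
\end{prop}

\subsection{Standard flat space-times and their singularity}

Let $n\geq2$. The Minkowski space $\Mink$ carries the form $\ps{x}{y}=-x_{0}y_{0}+x_{1}y_{1}+\dots+x_{n}y_{n}$, and $\Hn$ is the set of future unit timelike vectors. Each $z\in\Hn$ defines a Euclidean norm by $\|v\|_{z}^{2}=\ps{v}{v}+2\ps{v}{z}^{2}$.

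Let $\Gamma$ be a torsion free uniform lattice of $G=SO^{+}(1,n)$. A cocycle $\tau:\Gamma\to\Mink$ defines an affine action $\gamma_{\tau}m=\gamma m+\tau(\gamma)$. By \cite{Bon}, this action preserves a unique future complete regular domain $\Omega$, that is, a non-empty open set which is an intersection of futures of lightlike hyperplanes. The quotient $M_{\tau}=\Omega/\Gamma$ is a \emph{standard flat space-time}. Changing the origin of $\Mink$ changes $\tau$ by a coboundary. When $\tau$ is a coboundary, $\Omega$ is the future of a point.

The cosmological time $T_{cos}$ is the Lorentzian distance to $\partial\Omega$. Every $m\in\Omega$ is written
$$m=r(m)+T_{cos}(m)N(m),\qquad r(m)\in\partial\Omega,\quad N(m)\in\Hn .$$
The levels $S_{a}=T_{cos}^{-1}(a)$ are convex $C^{1}$ Cauchy hypersurfaces with compact quotient. Their Gauss map is $N$, and it is proper and onto. We write $d_{a}$ for the induced distance on $S_{a}$.

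The \emph{initial singularity} is $\Sigma=\Sigma_{\tau}=r(\Omega)$. The distance $d_{\Sigma}(p,q)$ is the infimum of the Minkowski lengths of the Lipschitz paths from $p$ to $q$ in $\partial\Omega$. We write $\Sc$ for the completion of $\Sigma$.

\begin{theo}[{\cite[Section~7]{Bon}, \cite[Section~6]{Bel2}}]\label{known}
If $m,m'\in\Omega$, then
$$d_{\Sigma}(r(m),r(m'))=\lim_{a\to0}d_{a}\big(r(m)+aN(m),\,r(m')+aN(m')\big).$$
The spaces $(S_{a},d_{a})$ and $\Sc$ are $\operatorname{CAT}(0)$.
\end{theo}

\subsection{Support function and stratification}

As in \cite{BoF,BaF}, we describe $\Omega$ by its support function
$$u(x)=u_{\tau}(x)=\sup_{m\in\Omega}\ps{m}{x},$$
defined on the closed future cone. It is convex, lower semicontinuous, homogeneous of degree one and finite on $\Hn$, and it satisfies
\begin{equation}\label{equiv}
u(\gamma x)=u(x)+\ps{\tau(\gamma)}{\gamma x}.
\end{equation}
For $\xi$ lightlike and $x\in\Hn$ we have $u(\xi)=\lim_{t\to0^{+}}u(\xi+tx)$.

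Put $h_{m}=u-\ps{m}{\cdot}$. Then $h_{\gamma_{\tau}m}(\gamma x)=h_{m}(x)$. A point $m$ lies in $\overline{\Omega}$ if and only if $h_{m}\geq0$, and it suffices to check this on lightlike vectors. A point $p\in\overline{\Omega}$ lies in $\Sigma$ if and only if $h_{p}$ has a zero in $\Hn$. For $p\in\Sigma$ and $x\in\Hn$ set
$$C(p)=\{y\in\Hn:h_{p}(y)=0\},\qquad F(x)=\{q\in\Sigma:h_{q}(x)=0\}.$$
The set $C(p)=N(r^{-1}(p))$ is the \emph{stratum} of $p$. It is the convex hull of a closed set of at least two points of $\partial\Hn$ \cite[Section~4]{Bon}, so it has no extreme point in $\Hn$. The set $F(x)$ is the \emph{face} of $\Sigma$ dual to $x$. It is the subdifferential of $u$ at $x$, a non-empty compact convex set parallel to $x^{\perp}$. We have $S_{a}=\{p+ax:p\in F(x)\}$.

If $p\in F(x)$ and $q\in F(y)$, then neither $p-q$ nor $x-y$ is timelike, and
\begin{equation}\label{monot}
\ps{p-q}{x-y}=h_{q}(x)+h_{p}(y)\geq0 .
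\end{equation}
Expanding the square of $(p-q)+a(x-y)$, we see that $N$ and $r$ are locally Lipschitz on $S_{a}$, and that $r$ does not increase Minkowski lengths.

\begin{defi}
The space-time $M_{\tau}$ is \emph{polyhedral} if its strata form a locally finite family. These are the space-times called simplicial in \cite{Bon}.
\end{defi}

\subsection{Statement of results}

Our main theorem describes the singularity according to its dimension.

\begin{theo}\label{main}
Let $M_{\tau}$ be a standard flat space-time of dimension $n+1$, and let $k\geq1$ be the smallest dimension of a stratum. Then:
\begin{itemize}
\item[1)] The dimension of $\Sc$ and the Hausdorff dimension of $\Sigma$ are both equal to $n-k$.
\item[2)] $\Vol(S_{a}/\Gamma)=c_{k}a^{k}+\dots+c_{n}a^{n}$, with $c_{j}\geq0$ and $c_{k}>0$.
\item[3)] If $\dim\Sc\leq n-2$, or equivalently if $\Vol(S_{a}/\Gamma)=o(a)$ as $a\to0$, then $M_{\tau}$ is polyhedral. In this case $\Sigma=\Sc$ is a $\operatorname{CAT}(0)$ Euclidean polyhedral complex with finitely many $\Gamma$-orbits of cells, whose stabilizers are convex cocompact. Moreover $\Hn/\Gamma$ contains a closed embedded totally geodesic submanifold of dimension $k$.
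\end{itemize}
\end{theo}

\begin{rmq}
1) The $CMC$ level of mean curvature $-1/a$ is uniformly bi-Lipschitz to $S_{a}$ \cite[Section~5.1]{Bel2}. So its volume is also of order $a^{k}$.\\
2) In dimension $3+1$, the singularity is a point, or a simplicial tree dual to finitely many closed totally geodesic surfaces, or of dimension two. For the examples of Scannell mentioned above it is of dimension two.\\
3) Every dimension from $0$ to $n-1$ occurs (Example~\ref{cubes}).
\end{rmq}

The second theorem concerns the large scale geometry. Note that $-\Sigma_{-\tau}$ is the final singularity of the past complete space-time with the same holonomy as $M_{\tau}$.

\begin{theo}\label{hyp}
Let $M_{\tau}$ be a standard flat space-time of dimension $n+1$. Then:
\begin{itemize}
\item[1)] There is $\delta$ such that $\Sc$, and every convex $C^{1}$ spacelike invariant Cauchy hypersurface of $\Omega$ contained in $\{T_{cos}\leq1\}$, is $\delta$-hyperbolic.
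\item[2)] If $\tau$ is not a coboundary, then $\Sigma_{\tau}$ is unbounded, the orbit maps $\Gamma\to\Sigma_{\tau}\times\Sigma_{-\tau}$ are quasi-isometric embeddings, and $\dim\Sc_{\tau}+\dim\Sc_{-\tau}\geq n$.
\end{itemize}
\end{theo}

For $n=2$, the second point reflects the fact that the past and future laminations fill the surface.

The third theorem shows how varied the faces can be. By a \emph{standard arithmetic lattice} we mean a torsion free uniform lattice of $G$ which has finite index in $SO(q,\mathcal{O}_{K})$. Here $q$ is a quadratic form over a totally real number field $K$, of signature $(1,n)$ at one real place and definite at the others.

\begin{theo}\label{real}
Let $\Gamma_{0}$ be a standard arithmetic lattice and let $H\subset\Gamma_{0}$ be a non-trivial convex cocompact subgroup of infinite index. Let $A\subset\Hn$ be the convex hull of the limit set of $H$, and let $Y\subset\Mink$ be its linear span. There are a finite index subgroup $\Gamma\subset\Gamma_{0}$ containing $H$ and a cocycle $\tau$ of $\Gamma$ vanishing on $H$ such that:
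\begin{itemize}
\item[1)] $A$ is a stratum of $M_{\tau}$;
\item[2)] the face dual to the relative interior of $A$ is an $H$-invariant compact convex neighborhood of $0$ in $Y^{\perp}$.
\end{itemize}
Both properties hold for every cocycle close to $\tau$ which vanishes on $H$.
\end{theo}

\begin{cor}\label{wild}
\begin{itemize}
\item[1)] For every $n\geq3$, every standard arithmetic lattice has a finite index subgroup $\Gamma$ with a cocycle whose singularity has a face of dimension $n-1$ which is not a polytope. For $n=3$ this face is a round disc.
\item[2)] For $n$ odd, $\Gamma$ can be chosen so that this happens on a non-empty open subset of $H^{1}(\Gamma,\Mink)$. In particular the polyhedral space-times are not dense.
\item[3)] For every $j\geq2$ there is a standard flat space-time with $n=2j-1$ whose singularity has a face which is a round $j$-ball, on which a subgroup of $\Gamma$ acts as a dense subgroup of $SO(j)$.
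\end{itemize}
\end{cor}

We do not classify the singularities of dimension $n-1$. In particular, we do not decide for them Bonsante's question \cite{Bon} of whether every standard space-time comes from a measured geodesic stratification. Theorem~\ref{main} reduces that question to this case.

\section{Geodesics of convex Cauchy hypersurfaces}

We begin with two consequences of the cocompactness of $\Gamma$. The first one is well known (see \cite{BaF}).

\begin{lemm}\label{width}
The function $W=-u_{\tau}-u_{-\tau}$ is $\Gamma$-invariant and non-negative on $\Hn$. It is positive unless $\tau$ is a coboundary. The function $u_{\tau}$ lies between two linear forms, and for $\xi$ lightlike $u_{\tau}(\xi)$ depends linearly on $\tau$.
\end{lemm}

\begin{proof}
Invariance follows from (\ref{equiv}). A unit speed geodesic $c$ satisfies $c(t)+c(-t)=2\cosh(t)\,c(0)$. Since $W$ is concave and homogeneous,
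\begin{equation}\label{conc}
W(c(t))+W(c(-t))\leq2\cosh(t)\,W(c(0)).
\end{equation}
Taking for $c(0)$ a minimum point of $W$ on $\Hn$ gives $\min W\geq0$. If the minimum is $0$, then $W=0$ by concavity. Then $u_{\tau}$ is a linear form $\ps{p}{\cdot}$, and $\tau(\gamma)=p-\gamma p$.

Each of $u_{\pm\tau}$ is bounded below by a linear form, and $u_{\tau}\leq-u_{-\tau}$. Finally, for two cocycles $\tau,\sigma$ and $s\in\R$, the function $u_{\tau+s\sigma}-u_{\tau}-su_{\sigma}$ is $\Gamma$-invariant. It is therefore $O(|\ps{x}{x}|^{1/2})$, and it vanishes on lightlike vectors.
\end{proof}

For $z\in\Hn$ and $R>0$, let $B_{R}(z)$ be the set of $m\in\overline{\Omega}$ such that $h_{m}(z')\leq R$ for some $z'\in\Hn$ at distance at most $1$ from $z$.

\begin{lemm}\label{caps}
The set $B_{R}(z)$ is compact. There is a constant $D$ such that, for every $z$, the diameter of $B_{2}(z)$ for $\|\cdot\|_{z}$ is at most $D$.
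\end{lemm}

\begin{proof}
By equivariance we may suppose that $z$ lies in a fixed compact set. If $m\in B_{R}(z)$, the linear form $\ps{m}{\cdot}$ is at most $u$ on a neighborhood of $z'$ in $\Mink$ of fixed size, and it is at least $u(z')-R$ at $z'$. This bounds $m$.
\end{proof}

Let $S\subset\Omega$ be a convex $C^{1}$ spacelike invariant Cauchy hypersurface. Denote by $d_{S}$ its induced distance, by $N_{S}$ its Gauss map and by $u_{S}$ its support function. For every $z\in\Hn$, both $S$ and $\partial\Omega$ are graphs over $z^{\perp}$. Lifting a segment of $z^{\perp}$ gives
\begin{equation}\label{upper}
d_{S}(m,m')\leq\|m-m'\|_{z},\qquad d_{\Sigma}(p,q)\leq\|p-q\|_{z}.
\end{equation}

The following proposition is our main tool. Its first point is essentially contained in \cite[Lemma~7.7]{Bon} and \cite[Section~6.1]{Bel2}.

\begin{prop}\label{key}
Let $m,m'\in S$, and put $x=N_{S}(m)$, $y=N_{S}(m')$ and $L=d_{S}(m,m')$. Let $c:[0,\ell]\to\Hn$ be the unit speed geodesic from $x$ to $y$. There is a unit speed minimizing path $\alpha:[0,L]\to S$ from $m$ to $m'$ with the following properties.
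\begin{itemize}
\item[1)] For almost every $s$, the vector $\dot{\alpha}(s)$ is orthogonal to some point $c(t_{s})$.
\item[2)] Suppose that $\ell>0$. Write $c(t)=\lambda(t)x+\mu(t)y$ and
$$\Phi_{S}(t)=\lambda(t)u_{S}(x)+\mu(t)u_{S}(y)-u_{S}(c(t))\geq0 .$$
For every $t\in[0,\ell]$ there is $s_{0}\in[0,L]$ such that
\begin{equation}\label{keyineq}
\Big(u_{S}(c(t))-\ps{\alpha(s_{0})}{c(t)}\Big)+\Phi_{S}(t)\leq\frac12\int_{0}^{L}e^{-|t-t_{s}|}\,ds .
\end{equation}
\end{itemize}
\end{prop}

Both terms on the left of (\ref{keyineq}) are non-negative. The proof uses the following lemma.

\begin{lemm}\label{concave}
Any two points of $S$ are joined by a unit speed minimizing path $\alpha$ such that $s\mapsto\ps{\alpha(s)}{z}$ is concave for every $z\in\Hn$.
\end{lemm}

\begin{proof}
The hypersurface $S$ is the graph of a convex $C^{1}$ function $\phi:\R^{n}\to\R$ with $|\nabla\phi|<1$. This function is proper by Lemma~\ref{caps}. Choose $R$ such that $\{\phi<R\}$ contains the projection of some minimizing path between the two points. Approximate $\phi$ in the $C^{1}$ norm on $\{\phi\leq R+1\}$ by smooth functions $\phi_{i}$ with positive definite Hessian. For large $i$ their graphs are spacelike.

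A geodesic of the graph of $\phi_{i}$ has acceleration $\kappa\mathbf{n}$, where $\kappa>0$ and $\mathbf{n}$ is the future unit normal. So $\ps{\cdot}{z}$ is strictly concave along it for every $z\in\Hn$. In particular the compact piece of the graph lying over $\{\phi_{i}\leq R\}$ has strictly convex boundary. A shortest path $\alpha_{i}$ in this piece between the lifts of the two points is therefore a geodesic. The induced metrics converge uniformly. Hence a subsequence of the $\alpha_{i}$ converges uniformly to a unit speed minimizing path of $S$, and concavity passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take $\alpha$ as in Lemma~\ref{concave}. The concave function $\ps{\alpha}{x}$ is maximal at $s=0$, and $\ps{\alpha}{y}$ is maximal at $s=L$. Thus
$$\ps{\dot{\alpha}(s)}{x}\leq0\leq\ps{\dot{\alpha}(s)}{y}$$
for almost every $s$. Let $t_{s}$ be the first zero of $t\mapsto\ps{\dot{\alpha}(s)}{c(t)}$. This proves 1).

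Suppose that $\ell>0$. Since $\dot{\alpha}(s)$ is a unit vector tangent to $\Hn$ at $c(t_{s})$, we have
$$\ps{\dot{\alpha}(s)}{c(t)}=b_{s}\sinh(t-t_{s})\quad\text{with }0\leq b_{s}\leq1 .$$
Fix $t$, and let $s_{0}$ be a maximum point of $\ps{\alpha}{c(t)}$. As $u_{S}(x)=\ps{m}{x}$ and $u_{S}(y)=\ps{m'}{y}$, the left side of (\ref{keyineq}) equals
$$\lambda(t)\int_{0}^{s_{0}}b_{s}\sinh(t_{s})\,ds+\mu(t)\int_{s_{0}}^{L}b_{s}\sinh(\ell-t_{s})\,ds .$$
For $s<s_{0}$, concavity gives $\ps{\dot{\alpha}(s)}{c(t)}\geq0$, so either $b_{s}=0$ or $t_{s}\leq t$. In the second case
$$\lambda(t)\sinh(t_{s})=\frac{\sinh(\ell-t)\sinh(t_{s})}{\sinh\ell}\leq\frac{\sinh(\ell-t+t_{s})}{2\sinh\ell}\leq\frac12e^{-(t-t_{s})}.$$
The second integral is estimated symmetrically.
\end{proof}

\begin{cor}\label{bilip}
Let $p\in F(x)$ and $q\in F(y)$, where $x$ and $y$ are at distance at most $R$ from $z$. Then
$$d_{\Sigma}(p,q)\leq\|p-q\|_{z}\leq\sqrt{\cosh 2R}\;d_{\Sigma}(p,q).$$
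In particular every face, with its Euclidean metric, is isometrically embedded in $\Sigma$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{key} to the points $p+ax$ and $q+ay$ of $S_{a}$. The hyperplane of $\Hn$ orthogonal to $\dot{\alpha}(s)$ passes at distance at most $R$ from $z$. Hence $\|\dot{\alpha}(s)\|_{z}^{2}\leq1+2\sinh^{2}R$. Integrate, let $a\to0$, and use Theorem~\ref{known}. The other inequality is (\ref{upper}).
\end{proof}

\section{Finiteness of the stratification}

The aim of this section is the following statement.

\begin{prop}\label{finite}
If no stratum of $M_{\tau}$ is a geodesic, then $M_{\tau}$ is polyhedral.
\end{prop}

\subsection{Cells}

We say that $u$ is \emph{linear along} a convex subset of $\Hn$ if it agrees there with a linear form. By (\ref{equiv}) this property is $\Gamma$-invariant, and it passes to limits of convex sets.

For $x\in\Hn$, let $E(x)$ be the union of the segments which contain $x$ in their interior and along which $u$ is linear. We call $E(x)$ the \emph{cell} of $x$. If $p\in F(x)$, the non-negative function $h_{p}$ vanishes on every such segment. Hence $E(x)$ is the smallest extreme convex subset of $C(p)$ containing $x$. It follows that:
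\begin{itemize}
\item cells are closed convex sets of positive dimension, and their relative interiors form a partition of $\Hn$;
\item the relative boundary of a cell is a union of cells of smaller dimension;
\item every stratum is a cell.
\end{itemize}

In the Klein model we use the convex function $f(y)=u(1,y)$, defined for $|y|<1$. Its affine supports are the functions $y\mapsto\ps{p}{(1,y)}$ with $p\in\Sigma$.

\begin{lemm}\label{nogeod}
If some cell has dimension one, then some stratum has dimension one.
\end{lemm}

\begin{proof}
Work in the Klein model. Let $\Pi$ be a hyperplane which cuts a one-dimensional cell transversally at a point $o$. Then $(o,f(o))$ is an extreme point of the epigraph of $f|_{\Pi}$. Apply Straszewicz's theorem \cite{Sch} to a compact convex neighborhood of this point in the epigraph: the point is a limit of exposed points. So some affine support of $f|_{\Pi}$ touches it at a single point $y$. By the Hahn--Banach theorem this support extends to an affine support of $f$. We obtain $p\in\Sigma$ with $C(p)\cap\Pi=\{y\}$.

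The point $y$ is not extreme in $C(p)$, so a segment of $C(p)$ crosses $\Pi$ at $y$. A point of $C(p)$ outside the line of this segment would span with it a triangle meeting $\Pi$ in more than one point. Thus $\dim C(p)=1$.
\end{proof}

\subsection{Unipotent orbits}

A \emph{subspace} will mean a complete totally geodesic subspace of $\Hn$ of dimension at least two. It is \emph{periodic} if its stabilizer in $\Gamma$ acts cocompactly on it. There are countably many periodic subspaces, and the $\Gamma$-orbit of each of them is locally finite. For a subspace $P$ of dimension $j$, let $G_{P}\simeq SO^{+}(1,j)$ be the subgroup of $G$ which fixes pointwise the orthogonal of the linear span of $P$.

We use the following theorems.
\begin{itemize}
\item[(R)] (Ratner \cite{Rat}.) Let $U\subset G$ be a non-trivial subgroup generated by unipotent one-parameter subgroups. The closure of $\Gamma U$ is $\Gamma L$, where $L\supset U$ is a closed connected subgroup and $\Gamma\cap L$ is a lattice in $L$. The $L$-invariant probability measure on $\Gamma\backslash\Gamma L$ is $U$-ergodic.
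\item[(MS)] (Mozes and Shah \cite[Theorem~1.1]{MS}.) Let $\mu_{i}$ be probability measures on $\Gamma\backslash G$, invariant and ergodic under a unipotent one-parameter subgroup, which converge weakly to $\mu$. Then the support of $\mu$ is a closed set $\Gamma\backslash\Gamma Lg$, with $L$ closed and connected. Moreover there are $\varepsilon_{i}\to e$ in $G$ such that $\operatorname{supp}\mu_{i}\subset(\operatorname{supp}\mu)\varepsilon_{i}$ for large $i$.
\end{itemize}

The groups $L$ occurring here are described as follows (compare \cite{Sha}). Suppose that $\Gamma\cap L$ is cocompact in $L$ and that $L$ contains a non-trivial unipotent element. Then $L$ fixes no point of $\Hn\cup\partial\Hn$. Otherwise $\Gamma\cap L$ would be trivial or generated by a loxodromic element, and each $L$-orbit would stay at bounded distance from a geodesic, which a unipotent orbit does not. By \cite[Section~4.4]{CG}, the group $L$ therefore preserves a subspace $Q$ and contains $G_{Q}$. This subspace is periodic. The unipotent elements of $L$ lie in $G_{Q}$, so that $G_{P}\subset L$ implies $P\subset Q$.

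\begin{lemm}\label{horo}
Let $P$ be a subspace and let $B$ be an open horoball of $P$ centered at $\xi$. Suppose that $u$ is linear along $B$. Then there is a periodic subspace $Q$ such that $\dim Q\geq\dim P$, $\xi\in\partial Q$, and $Q\subset E(y)$ for every $y\in B$.
\end{lemm}

\begin{proof}
Let $U\subset G_{P}$ be the group of unipotent elements fixing $\xi$. Let $L$ be given by (R), and let $Q$ be the associated subspace. Since $U\subset G_{Q}$, we have $\xi\in\partial Q$ and $\dim Q\geq\dim P$.

Let $y\in B$, and let $c\subset B$ be a ray ending at $\xi$ which contains $y$ in its interior. The set of $g\in G$ such that $u$ is linear along $gc$ is closed and contains $\Gamma U$. So it contains $G_{Q}$. The stabilizer of $y$ in $G_{Q}$ is the stabilizer of the orthogonal projection of $y$ on $Q$, and it acts transitively on $\partial Q$. Hence every point of $\partial Q$ is the end of a ray which contains $y$ in its interior and along which $u$ is linear. These rays lie in the closed convex set $E(y)$. Therefore $Q\subset E(y)$.
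\end{proof}

\begin{lemm}\label{half}
If $u$ is linear along a half-space of a subspace $P$, then $u$ is linear along $P$.
\end{lemm}

\begin{proof}
The periodic subspaces which do not contain $P$ meet $\partial P$ in countably many proper subspheres. Choose $\xi$ outside these subspheres, in the interior of the ideal boundary of the half-space. The half-space contains a horoball of $P$ centered at $\xi$. The subspace $Q$ given by Lemma~\ref{horo} must contain $P$.
\end{proof}

\begin{lemm}\label{subspaces}
The cells which are subspaces are periodic and form a locally finite family.
\end{lemm}

\begin{proof}
Let $P$ be such a cell. Lemma~\ref{horo} gives a periodic subspace $Q\subset P$ with $\dim Q\geq\dim P$. So $P$ is periodic.

Suppose that infinitely many distinct such cells $P_{i}$ meet a compact set. We may assume that $P_{i}=g_{i}P_{0}$ for a fixed subspace $P_{0}$. By (R), the closure of $\Gamma G_{P_{i}}g_{i}=\Gamma g_{i}G_{P_{0}}$ in $\Gamma\backslash G$ is the support of a $G_{P_{0}}$-invariant ergodic probability measure $\mu_{i}$. By the Mautner phenomenon, $\mu_{i}$ is ergodic under every non-trivial unipotent one-parameter subgroup of $G_{P_{0}}$. Since $\Gamma\backslash G$ is compact, we may assume that $\mu_{i}\to\mu$. Let $L$, $g$ and $\varepsilon_{i}$ be given by (MS).

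The measure $\mu$ is $G_{P_{0}}$-invariant, so $G_{gP_{0}}\subset L$. Thus the periodic subspace $Q$ associated to $L$ contains $gP_{0}$. By passing to the limit, $u$ is linear along $g'P_{0}$ for every $g'\in\Gamma Lg$. The $G_{Q}$-translates of $gP_{0}$ contain all the geodesics of $Q$. Hence $Q\subset E(x)$ for every $x\in Q$.

For large $i$, write $g_{i}=\gamma_{i}l_{i}g\varepsilon_{i}$ with $\gamma_{i}\in\Gamma$ and $l_{i}\in L$. The inclusion of supports gives $\gamma_{i}^{-1}G_{P_{i}}\gamma_{i}\subset\Gamma L$. The connected component of $e$ in $\Gamma L$ is $L$, so $\gamma_{i}^{-1}P_{i}\subset Q$. Since $\gamma_{i}^{-1}P_{i}$ is the cell of each of its points, it equals $Q$. This contradicts the local finiteness of the orbit of $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
We show by induction on $j$ that the cells of dimension at most $j$ form a locally finite family. For $j=1$ there are none, by Lemma~\ref{nogeod}.

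Let $j\geq2$ and assume the statement for $j-1$. By Lemma~\ref{subspaces}, we only have to consider the family $\mathcal{E}$ of $j$-dimensional cells with non-empty relative boundary. Let $E\in\mathcal{E}$. Its boundary $\partial E$ is a topological $(j-1)$-manifold and a locally finite union of cells. It is therefore the union of its $(j-1)$-dimensional cells, which we call the \emph{sides} of $E$. Two distinct sides determine $E$, because an open segment joining their relative interiors lies in the relative interior of $E$.

\medskip
\emph{Step 1: a cell $E'$ of dimension $j-1$ is a side of finitely many cells of $\mathcal{E}$.}

Suppose that it is a side of distinct cells $E_{1},E_{2},\dots$, and fix $o$ in the relative interior of $E'$. Every other cell is a side of at most one $E_{i}$. For each $R$, only finitely many $(j-1)$-dimensional cells meet the ball $B(o,R)$. So for large $i$ we have $\partial E_{i}\cap B(o,R)\subset E'$. Then $E_{i}$ contains a $j$-dimensional half-ball of center $o$ and radius $R$. Passing to a limit, we find that $u$ is linear along a $j$-dimensional half-space whose boundary contains $o$. By Lemma~\ref{half}, $u$ is linear along a $j$-dimensional subspace through $o$. This is impossible, since $E(o)=E'$ has dimension $j-1$.

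\medskip
\emph{Step 2: there is $\rho$ such that every point of every $E\in\mathcal{E}$ is at distance at most $\rho$ from $\partial E$.}

Otherwise there are cells $E_{i}\in\mathcal{E}$ containing $j$-dimensional balls, of radii tending to infinity, which touch $\partial E_{i}$ at points $y_{i}$. After translating by $\Gamma$, the $y_{i}$ lie in a compact set. By the induction hypothesis and Step~1, we may assume that all the $E_{i}$ are the same cell $E$. In the limit, the relative interior of $E$ contains an open horoball of the subspace spanned by $E$. By Lemma~\ref{horo}, $E$ contains a subspace of dimension at least $j$. So $\partial E$ is empty, a contradiction.

\medskip
By Step~2, a cell of $\mathcal{E}$ which meets a compact set has a side meeting the $\rho$-neighborhood of this set. There are finitely many such sides, and by Step~1 finitely many such cells. This completes the induction. Since strata are cells, $M_{\tau}$ is polyhedral.
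\end{proof}

\subsection{The dual complex}

The next proposition makes explicit, in our notation, the duality described in \cite{Bon}.

\begin{prop}\label{complex}
Suppose that $M_{\tau}$ is polyhedral, and let $k$ be the smallest dimension of a stratum. Then the faces make $\Sigma$ a Euclidean polyhedral complex of dimension $n-k$, with finitely many orbits of faces and convex cocompact stabilizers. Its length metric is $d_{\Sigma}$, and it is complete. The strata of dimension $k$ project onto a closed embedded totally geodesic submanifold of $\Hn/\Gamma$.
\end{prop}

\begin{proof}
By local finiteness the $n$-dimensional strata cover $\Hn$. So near a point $x$, the function $u$ is the maximum of finitely many linear forms $\ps{p_{i}}{\cdot}$ which agree at $x$. The face $F(x)$ is the convex hull of the $p_{i}$, and near $x$ the cell $E(x)$ is the set where all these forms agree. Hence $F(x)$ is a polytope of dimension $n-\dim E(x)$. It depends only on $E(x)$, and its faces are the $F(x')$ with $x'$ close to $x$. For $p$ in the relative interior of $F(x)$ we have $C(p)=E(x)$, so every cell is a stratum. If $F(x)\cap F(y)$ is not empty, it is the face of $F(x)$ on which $\ps{\cdot}{y}$ is maximal. Thus the faces form a polyhedral complex, in equivariant bijection with the strata.

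As the strata are locally finite and $\Gamma$ is cocompact, there are finitely many orbits of strata, and the stabilizer of each stratum acts cocompactly on it. The strata of dimension $k$ have no relative boundary, so they are complete and pairwise disjoint.

Let $d'$ be the length metric of the complex. It is complete by \cite[Theorem~I.7.50]{BH}, and clearly $d_{\Sigma}\leq d'$. The image by $r$ of a minimizing path of $S_{a}$ is a Lipschitz path in a finite subcomplex. Its $d'$-length is its Minkowski length, which by (\ref{monot}) is at most the length of the original path. Theorem~\ref{known} now gives $d'\leq d_{\Sigma}$.
\end{proof}

Across a stratum of dimension $n-1$, the gradient of $u$ jumps by a normal vector whose norm is the length of the dual edge. So these strata, weighted by finitely many lengths, determine the class of $\tau$. In this sense a polyhedral space-time is a bending along a branched totally geodesic hypersurface.

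\section{Dimension versus volume}

In this section we prove Theorem~\ref{main}. The volume computation is the Lorentzian form of Steiner's formula (see \cite{Sch,BoF}).

Choose a stratum of minimal dimension $k$, and choose the origin of $\Mink$ so that it is $C(0)$. Write $y=(y',y'')\in\R^{k}\times\R^{n-k}$, and likewise $p=(p_{0},p',p'')$ for $p\in\Mink$. Choose the coordinates so that, in the Klein model, $C(0)$ is a neighborhood of the origin in $\{y''=0\}$. The function $f(y)=u(1,y)$ is non-negative, and its zero set is $C(0)$.

Let $B'\subset\R^{k}$ and $B''\subset\R^{n-k}$ be closed balls centered at $0$, of a small radius $\rho$. There is $\eta>0$ such that
\begin{equation}\label{box}
f=0\ \text{ on }B'\times\{0\},\qquad f\geq\eta\ \text{ on }B'\times\partial B''.
\end{equation}
Let $\Delta\subset\R^{n-k}$ be the closed ball of center $0$ and radius $\eta/(2\rho)$.

\subsection{The volume of the cosmological levels}

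\begin{prop}\label{volume}
We have $\Vol(S_{a}/\Gamma)=c_{k}a^{k}+\dots+c_{n}a^{n}$, with $c_{j}\geq0$ and $c_{k}>0$.
\end{prop}

\begin{proof}
The Gauss map of $S_{1}$ is locally Lipschitz. Its differential exists almost everywhere and is symmetric. By (\ref{monot}) its eigenvalues satisfy $b_{i}(1-b_{i})\geq0$, so they lie in $[0,1]$. The map $m\mapsto m+(a-1)N(m)$ is a locally bi-Lipschitz equivariant bijection from $S_{1}$ to $S_{a}$. Hence
$$\Vol(S_{a}/\Gamma)=\int_{S_{1}/\Gamma}\ \prod_{i=1}^{n}(1-b_{i}+ab_{i}).$$
This is a polynomial with non-negative coefficients. On the subset $p+C(p)$ of $S_{1}$ the map $N$ is a translation. So at least $k$ of the $b_{i}$ equal $1$, and the polynomial is divisible by $a^{k}$.

It remains to bound the volume below by a positive multiple of $a^{k}$ for small $a$. Put $f_{a}(y)=f(y)-a\sqrt{1-|y|^{2}}$ and $K=B'\times B''$. The projection on $\R^{n}$ of $S_{a}\cap N^{-1}(K)$ is the compact set $\partial f_{a}(K)$ of subgradients of $f_{a}$ at points of $K$. On this set the volume density of $S_{a}$ is $\sqrt{1-|y|^{2}}$, with $y\in K$. Moreover $K$ meets finitely many of its $\Gamma$-translates. So it suffices to bound the Lebesgue measure of $\partial f_{a}(K)$.

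Let $a<\eta/2$ and $w\in\Delta$. For $y'\in B'$ set
$$g(y')=\min_{y''\in B''}\big(f_{a}(y',y'')-w\cdot y''\big).$$
By (\ref{box}), the function being minimized is negative at $y''=0$ and positive on $\partial B''$. So the minimum is attained in the interior of $B''$. Consequently, if $w'$ is a subgradient of $g$ at an interior point of $B'$, then $(w',w)\in\partial f_{a}(K)$.

The function $f_{a}(y)-a|y'|^{2}/2$ is convex, hence so is $g(y')-a|y'|^{2}/2$. The map which sends a subgradient of $g$ to its base point is therefore $a^{-1}$-Lipschitz. So the subgradients of $g$ at interior points of $B'$ fill a set of measure at least $a^{k}\Vol(B')$. By Fubini's theorem, $\partial f_{a}(K)$ has measure at least $a^{k}\Vol(B')\Vol(\Delta)$.
\end{proof}

\subsection{The dimension of the singularity}

\begin{prop}\label{lower}
The singularity $\Sigma$ contains a compact set of topological dimension at least $n-k$. Its Hausdorff dimension is $n-k$.
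\end{prop}

\begin{proof}
Let $Z$ be the set of $p\in\Sigma$ such that $p''\in\Delta$ and $C(p)$ meets $\{0\}\times B''$. It is compact in $\Mink$, and by Corollary~\ref{bilip} the distance $d_{\Sigma}$ induces the usual topology on it. Consider the map $\pi:Z\to\Delta$ given by $\pi(p)=p''$.

Let $w\in\Delta$. By (\ref{box}), the function $f(0,y'')-w\cdot y''$ attains its minimum at an interior point $y''_{w}$ of $B''$. By the Hahn--Banach theorem, the face dual to $(0,y''_{w})$ contains a point $p$ with $p''=w$. Conversely, let $p\in Z$ with $p''=w$. The function
$$h_{p}(1,0,y'')=f(0,y'')-w\cdot y''+p_{0}$$
has minimum $0$, so it vanishes at $y''_{w}$. Thus $\pi^{-1}(w)$ is the intersection of one face with an affine subspace. It is non-empty, compact and convex.

By the Vietoris--Begle theorem, $\check{H}^{n-k}(Z,\pi^{-1}(\partial\Delta))\simeq\check{H}^{n-k}(\Delta,\partial\Delta)\neq0$. So $Z$ has topological dimension at least $n-k$, and hence Hausdorff dimension at least $n-k$.

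Now write $\partial\Omega$ as the graph of a convex function $\phi_{0}:\R^{n}\to\R$. At the projection of $p\in\Sigma$, the subdifferential of $\phi_{0}$ contains the Klein image of $C(p)$, so it has dimension at least $k$. By a theorem of Anderson and Klee \cite{AK}, the set of points where a convex function on $\R^{n}$ has a subdifferential of dimension at least $k$ has Hausdorff dimension at most $n-k$. The inverse of the projection is $1$-Lipschitz for $d_{\Sigma}$, as in (\ref{upper}). This gives the upper bound.
\end{proof}

Completing a metric space can increase its dimension, so one more argument is needed.

\begin{prop}\label{completion}
We have $\dim\Sc\leq n-1$.
\end{prop}

\begin{proof}
The level $S_{a}$ is the graph of a function $\phi_{a}$ with $\phi_{0}\leq\phi_{a}\leq\phi_{0}+a$. View $d_{a}$ as a distance on $\R^{n}$. It is at most the Euclidean distance. So along some sequence $a\to0$ it converges locally uniformly to a pseudo-distance $d_{0}$. Let $X$ be the associated metric space and let $\pi:\R^{n}\to X$ be the projection, which is $1$-Lipschitz. By Theorem~\ref{known}, $\Sigma$ embeds isometrically in $X$.

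The sets $X_{R}=\pi(\{\phi_{0}\leq R\})$ are compact and exhaust $X$. By Lemma~\ref{concave}, two points of $\{\phi_{0}\leq R\}$ have a $d_{a}$-midpoint in $\{\phi_{0}\leq R+a\}$. So $X_{R}$ has midpoints. It inherits the $\operatorname{CAT}(0)$ four-point condition from the $S_{a}$, and it is therefore $\operatorname{CAT}(0)$ \cite[Proposition~II.1.11]{BH}.

Every point of $\partial\Omega$ lies in a lightlike support hyperplane, so it is the origin of a lightlike ray contained in $\partial\Omega$. Consider a segment of Euclidean length $l$ in the projection of such a ray. Along it $\phi_{0}$ has slope $1$. Its $d_{a}$-length is
$$\int_{0}^{l}\sqrt{1-\dot{\phi}_{a}^{2}}\ \leq\ \Big(2l\int_{0}^{l}(1-\dot{\phi}_{a})\Big)^{1/2}\leq\ \sqrt{2la}.$$
Thus $\pi$ is constant on a half-line issuing from any given point of $\R^{n}$. So its metric differential, which exists almost everywhere, is a degenerate seminorm. By Kirchheim's area formula \cite{Kir}, the $n$-dimensional Hausdorff measure of $X$ is zero. By Szpilrajn's theorem, $\dim X_{R}\leq n-1$. Finally $\Sc$ embeds isometrically in a pointed ultralimit of the $X_{R}$ as $R\to\infty$, and this ultralimit has dimension at most $n-1$.
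\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{lower} computes the Hausdorff dimension and gives $\dim\Sc\geq n-k$. If $k=1$, equality follows from Proposition~\ref{completion}. If $k\geq2$, it follows from Propositions~\ref{finite} and~\ref{complex}. The second point is Proposition~\ref{volume}. Both hypotheses of the third point now mean that $k\geq2$, so Propositions~\ref{finite} and~\ref{complex} apply.
\end{proof}

\section{Large scale geometry of the singularity}

In this section we prove Theorem~\ref{hyp}.

\subsection{Hyperbolicity}

\begin{proof}[Proof of the first point of Theorem~\ref{hyp}]
Let $S$ be as in the statement. The level $S_{1}$ lies in the future of $S$, so $u-1\leq u_{S}\leq u$ on $\Hn$. By Lemma~\ref{caps}, each form $\ps{\cdot}{z}$ with $z\in\Hn$ attains its maximum on $S$. The set of maximum points is the convex set $N_{S}^{-1}(z)$, and $h_{m}(z)\leq1$ for $m$ in this set. So $N_{S}$ is a proper surjection with connected fibers, and
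\begin{equation}\label{fibers}
N_{S}^{-1}(z')\subset B_{2}(z)\quad\text{whenever } d_{\Hn}(z,z')\leq1 .
\end{equation}

Let $\mathcal{G}$ be the graph with vertex set $S$ in which two points are adjacent when $d_{S}\leq1$. Its distance lies between $d_{S}$ and $d_{S}+1$. Let $\mathcal{L}(m,m')$ be the subgraph spanned by the preimage under $N_{S}$ of the segment $[N_{S}(m),N_{S}(m')]$. This preimage is connected, so the subgraph is connected. We check the two conditions of Proposition~\ref{bowditch}.

1) In a triangle of $\Hn$, every point $z$ of one side is at distance at most $1$ from a point $z'$ of another side. By (\ref{fibers}), Lemma~\ref{caps} and (\ref{upper}), any point of $N_{S}^{-1}(z)$ and any point of $N_{S}^{-1}(z')$ are at $d_{S}$-distance at most $D$.

2) Suppose that $d_{S}(m,m')\leq1$, and let $z\in[N_{S}(m),N_{S}(m')]$. By (\ref{keyineq}), there is a point $m''\in S$ with
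$$d_{S}(m,m'')\leq1\quad\text{and}\quad u_{S}(z)-\ps{m''}{z}\leq\tfrac12 .$$
(If the segment is a point, take $m''=m$.) Then $m''\in B_{2}(z)$. So every point of $N_{S}^{-1}(z)$ is at distance at most $D$ from $m''$, and at most $D+1$ from $m$.

Hence $S$ is $\delta$-hyperbolic, with $\delta$ depending only on $D$. This applies to $S_{a}$ for $a\leq1$. By Theorem~\ref{known}, the four-point inequality passes to $\Sigma$ and then to $\Sc$.
\end{proof}

\subsection{The past and the future singularities}

\begin{proof}[Proof of the second point of Theorem~\ref{hyp}]
Let $x\neq y$ in $\Hn$, and let $c$, $\ell$, $\lambda$, $\mu$ be as in Proposition~\ref{key}. Put $\Phi_{\tau}=\lambda\,u_{\tau}(x)+\mu\,u_{\tau}(y)-u_{\tau}\circ c$. We apply (\ref{keyineq}) to $S_{a}$, for which $u_{S_{a}}=u-a$ on $\Hn$. Dropping the first term, integrating in $t$ and letting $a\to0$, we obtain
\begin{equation}\label{length}
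d_{\Sigma}(p,q)\geq\int_{0}^{\ell}\Phi_{\tau}(t)\,dt\qquad\text{for }p\in F(x),\ q\in F(y).
\end{equation}

Consider the function on the unit tangent bundle of $\Hn$ defined by
$$\beta(\dot{c}(t))=\frac{u(c(t-1))+u(c(t+1))}{2\cosh1}-u(c(t)).$$
It is continuous, non-negative and $\Gamma$-invariant. It is not identically zero, because $u$ is not linear. For $1\leq t\leq\ell-1$ we have
$$\Phi_{\tau}(t)=\frac{\Phi_{\tau}(t-1)+\Phi_{\tau}(t+1)}{2\cosh1}+\beta(\dot{c}(t))\geq\beta(\dot{c}(t)).$$
Averaging over the Liouville measure of $\Hn/\Gamma$, we see that the right side of (\ref{length}) takes arbitrarily large values. So $\Sigma$ is unbounded.

Next, $\Phi_{\tau}+\Phi_{-\tau}=W\circ c-\lambda W(x)-\mu W(y)$, and the integrals of $\lambda$ and $\mu$ are at most $1$. Let $p\in\Sigma_{\tau}$ and $p^{-}\in\Sigma_{-\tau}$ lie in the faces dual to $x$. Adding the inequalities (\ref{length}) for $\tau$ and $-\tau$, with $y=\gamma x$, gives
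$$d_{\Sigma_{\tau}}(p,\gamma_{\tau}p)+d_{\Sigma_{-\tau}}(p^{-},\gamma_{-\tau}p^{-})\geq(\min W)\,d_{\Hn}(x,\gamma x)-2\max W .$$
By Lemma~\ref{width}, $\min W>0$. Orbit maps are always Lipschitz, so they are quasi-isometric embeddings.

Finally let $k$ be the smallest dimension of a stratum of $M_{\tau}$, and let $P$ be a stratum of dimension $k$. It is a complete geodesic if $k=1$, and a subspace otherwise, by Propositions~\ref{finite} and~\ref{complex}. Along $P$, the function $u_{-\tau}$ differs from $-W$ by a linear form. In the Klein model of $P$, the convex function $-W(1,y)$ is negative in the open unit $k$-ball and tends to $0$ at its boundary. Hence its subgradients fill a neighborhood of $0$ in $\R^{k}$. By the Hahn--Banach theorem, a linear projection of $\Sigma_{-\tau}$ contains an open subset of $\R^{k}$. By Corollary~\ref{bilip}, $\Sigma_{-\tau}$ is a countable union of sets on which this projection is Lipschitz. So its Hausdorff dimension is at least $k$. Theorem~\ref{main} gives $\dim\Sc_{-\tau}\geq k=n-\dim\Sc_{\tau}$.
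\end{proof}

\section{Singularities with prescribed faces}

\subsection{Bending cocycles}

We recall the infinitesimal bending of \cite{JM} in terms of support functions. Let $\mathcal{H}$ be a locally finite $\Gamma$-invariant family of hyperplanes of $\Hn$, which are allowed to cross. Fix a point $o$ lying on none of them. For $P\in\mathcal{H}$, let $\nu_{P}$ be the unit normal vector with $\ps{\nu_{P}}{o}<0$. On the open future cone put
$$v(x)=\sum_{P\in\mathcal{H}}\max\big(\ps{\nu_{P}}{x},0\big).$$
The sum is locally finite, and $v$ is convex and homogeneous. For $\gamma\in\Gamma$ we have $\gamma^{-1}\nu_{P}=\pm\nu_{\gamma^{-1}P}$, and the sign is negative for finitely many $P$. Since $\max(-t,0)=\max(t,0)-t$, the function $v(\gamma x)-v(x)$ is linear. So there is a unique cocycle $\tau$ such that
$$v(\gamma x)=v(x)+\ps{\tau(\gamma)}{\gamma x}.$$
The difference $v-u_{\tau}$ is $\Gamma$-invariant, hence bounded on $\Hn$. Therefore
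\begin{equation}\label{boundary}
u_{\tau}(\xi)=\lim_{t\to0^{+}}v(\xi+to)\qquad\text{for }\xi\text{ lightlike.}
\end{equation}

For a standard arithmetic lattice, every hyperplane with a $K$-rational normal vector has a cocompact stabilizer, and so a locally finite orbit. These hyperplanes are dense in the space of all hyperplanes.

\begin{bei}\label{cubes}
This generalizes the crossing examples of \cite{Bon}. Let $q$ be diagonal, let $\Gamma$ be a standard arithmetic lattice which is a principal congruence subgroup, and let $1\leq j\leq n-1$. Let $\mathcal{H}$ be the union of the orbits of $j$ coordinate hyperplanes. The reflection in a coordinate hyperplane induces an involution of $\Hn/\Gamma$, whose fixed set is a submanifold. So the hyperplanes of each orbit are pairwise disjoint, and at most $j$ elements of $\mathcal{H}$ pass through any point.

Every point of $\Hn$ is thus interior to a segment along which $v$ is linear. Along such a segment $v-u_{\tau}$ satisfies (\ref{conc}). Applying this at a minimum point of $v-u_{\tau}$ gives $v\geq u_{\tau}$. Exchanging the roles of $v$ and $u_{\tau}$ gives $v=u_{\tau}$. Hence $k=n-j$, and $\Sigma$ has dimension $j$.
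\end{bei}

\subsection{Surrounding a convex cocompact subgroup}

\begin{proof}[Proof of Theorem~\ref{real}]
Let $\Lambda$ be the limit set of $H$. The group $H$ acts cocompactly on $A$ and on $\partial\Hn\setminus\Lambda$. Every point of $\partial\Hn\setminus\Lambda$ is strictly separated from $A$ by a $K$-rational hyperplane. So there are $K$-rational hyperplanes $P_{1},\dots,P_{s}$, disjoint from $A$, such that every point of $\partial\Hn\setminus\Lambda$ is strictly separated from $A$ by an $H$-translate of one of them.

\medskip
\emph{Step 1: the choice of $\Gamma$.} Let $H_{i}$ be the stabilizer of $P_{i}$ in $\Gamma_{0}$. The set of $g\in\Gamma_{0}$ such that $gP_{i}$ meets $A$ is a finite union of double cosets $Hg_{il}H_{i}$, and $g_{il}\notin HH_{i}$. By Bergeron, Haglund and Wise \cite{BHW}, the quasiconvex subgroups of $\Gamma_{0}$ are closed in the profinite topology. By Minasyan \cite{Min}, in a hyperbolic group with this property, products of quasiconvex subgroups are closed as well. So there is a finite index normal subgroup $\Gamma_{1}$ of $\Gamma_{0}$ such that $g_{il}\notin\Gamma_{1}HH_{i}$ for all $i$ and $l$. Put $\Gamma=\Gamma_{1}H$. Then no hyperplane of $\mathcal{H}=\Gamma P_{1}\cup\dots\cup\Gamma P_{s}$ meets $A$.

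\medskip
\emph{Step 2: the cocycle.} Take $o\in A$, and let $v$ and $\tau$ be associated to $\mathcal{H}$ as above. The function $v$ vanishes on $A$ and is $H$-invariant. So $\tau$ vanishes on $H$. By (\ref{boundary}), for $\xi$ lightlike,
$$u_{\tau}(\xi)=0\ \text{ if }[\xi]\in\Lambda,\qquad u_{\tau}(\xi)\geq\sup_{P\in\mathcal{H}}\ps{\nu_{P}}{\xi}>0\ \text{ if }[\xi]\notin\Lambda .$$
Let $\xi^{\perp}$ be the orthogonal projection of $\xi$ on the spacelike subspace $Y^{\perp}$. The functions $u_{\tau}(\xi)$ and $|\xi^{\perp}|$ are homogeneous and $H$-invariant. The first is lower semicontinuous and the second is continuous. Since $H$ acts cocompactly on $\partial\Hn\setminus\Lambda$, there is $\epsilon>0$ such that
$$u_{\tau}(\xi)\geq\epsilon|\xi^{\perp}|\qquad\text{for every lightlike }\xi .$$

Let $w\in Y^{\perp}$ with $|w|<\epsilon$. On lightlike vectors $h_{w}$ is non-negative, and it vanishes exactly over $\Lambda$. So $w\in\overline{\Omega}$, and by convexity $h_{w}=0$ on $A$. The stratum $C(w)$ is the convex hull of its ideal points, and $h_{w}$ vanishes at these points. Thus $C(w)=A$.

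Let $x$ be in the relative interior of $A$. We have shown that $F(x)$ contains a neighborhood of $0$ in $Y^{\perp}$. A point $p\in\Sigma$ lies in $F(x)$ if and only if $h_{p}$ vanishes on $A$. So $F(x)$ is $H$-invariant, and since $u_{\tau}=0$ on $A$ it is contained in $Y^{\perp}$.

\medskip
\emph{Step 3: stability.} Let $\sigma$ be a cocycle vanishing on $H$. Then $u_{\sigma}$ is $H$-invariant. It is bounded on $A$, so it vanishes over $\Lambda$. By Lemma~\ref{width} it is locally bounded on the light cone. Using cocompactness again, we get $|u_{\sigma}(\xi)|\leq C_{\sigma}u_{\tau}(\xi)$ for all lightlike $\xi$. The cocycles vanishing on $H$ form a finite-dimensional space, and $u_{\sigma}(\xi)$ is linear in $\sigma$. So for $\sigma$ small we have $\frac12u_{\tau}\leq u_{\tau+\sigma}\leq2u_{\tau}$ on the light cone. The end of Step~2 then applies to $\tau+\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wild}]
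1) The eigenvalues of the elements of $\Gamma_{0}$ have bounded degree over $\mathbb{Q}$. So those which are roots of unity have order dividing a fixed integer $e$. By the Borel density theorem, there is $\gamma\in\Gamma_{0}$ such that the multiplicity of the eigenvalue $1$ of $\gamma^{e}$ is $0$ if $n$ is odd, and $1$ if $n$ is even. Apply Theorem~\ref{real} to $H=\langle\gamma\rangle$. Here $A$ is the axis of $\gamma$, and $Y^{\perp}$ has dimension $n-1\geq2$. So $\gamma$ acts on $Y^{\perp}$ by a rotation of infinite order. The face dual to $A$ is a convex body of $Y^{\perp}$ invariant under this rotation. It is not a polytope, and for $n=3$ it is a round disc.

2) If $n$ is odd, then $\gamma-1$ is invertible. So every cohomology class of $\Gamma$ has a unique representative vanishing on $\gamma$. By the last assertion of Theorem~\ref{real}, the face exists for all classes in a neighborhood of that of $\tau$. By Proposition~\ref{complex}, none of these classes is polyhedral.

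3) Let $K=\mathbb{Q}(\sqrt2)$ and $K'=\mathbb{Q}(\sqrt2,\sqrt3)$. Choose $\theta\in K'$ positive at exactly one real place, and let $q'=-\theta x_{1}^{2}+x_{2}^{2}+\dots+x_{j}^{2}$ on $K'^{j}$. View $K'^{j}$ as a $K$-vector space of dimension $2j$, with the form $q=\operatorname{Tr}_{K'/K}q'$. This form has signature $(1,2j-1)$ at one place of $K$ and is definite at the other. So it defines a standard arithmetic lattice $\Gamma_{0}$ with $n=2j-1$.

We have $\Mink=\R^{1,j-1}\oplus\R^{j}$, where the two factors correspond to two places of $K'$. The group $H=\Gamma_{0}\cap SO(q',K')$ acts on the first factor as a uniform lattice of $SO^{+}(1,j-1)$. It acts on the second factor through a Galois conjugate, whose image is Zariski dense in the compact group $SO(j)$, hence dense. Theorem~\ref{real} gives a face which is a convex body of $\R^{j}$ invariant under $SO(j)$, that is, a round ball.
\end{proof}

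\end{document}
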